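# Gambler's Ruin and Stationary Algorithmic Probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Algorithmic probability depends on a universal reference computer. Müller proposed to remove this dependence by letting the universal computers emulate each other at random and averaging over the stationary distribution. His main theorem says that this is impossible, because the emulation Markov process is transient.

We give a simpler proof of that theorem. Placing one counter in front of a universal computer turns the process into a coin-tossing game that favours the gambler, and transience follows from a one-line induction. No result about Markov chains is needed.

The same counter proves transience for the universal prefix-constant computers. An appendix gives a short proof of Müller's formula for string probability on positive recurrent computer sets.

## I. Introduction and Main Results

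Algorithmic probability goes back to Solomonoff [1] (see [2] for a textbook account). It assigns to a binary string $s$ the weight

$$P_U(s)=\sum_{x:\,U(x)=s}2^{-|x|},$$

where $U$ is a universal prefix computer. Changing $U$ alters these weights by at most a constant factor. That factor can be enormous, and the choice of $U$ remains a real difficulty in applications [3], [4].

Müller [5] asked whether the computers themselves could settle this choice. Fixing the first input bit of a computer produces another computer. If we keep fixing bits at random, allowing only those that preserve universality, we obtain a Markov process on the universal computers. A stationary distribution would provide canonical weights for averaging over them. The main theorem of [5], called there the "Markoff Chaney Virus", states that the process is transient, so there are no such weights.

An example contains our whole argument. Let $U$ be universal, and let $G$ be a computer that treats its input as the record of a game. It starts with one coin, loses a coin for each $0$, and wins two coins for each $1$. When no coins are left, it passes the rest of the input to $U$. On input $1000y$, for instance, its fortune runs through $1,3,2,1,0$, and the output is $U(y)$. Two things are then true:

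- Ruin is always *possible*, since a run of zeros will cause it. So $G$ stays universal throughout the game, and the process feeds it fair coin tosses.
- Ruin is not *certain*, since the game is favourable. So the process may never arrive at $U$.

We know of no earlier proofs of the non-existence of a stationary distribution besides the two in [5]. One uses permutations of the output and excludes only positive recurrence. The other proves transience. It cuts the input into blocks of lengths $1,2,3,\dots$ and calls $U$ after the first all-zero block. It then shows that the other $2^i-1$ blocks of length $i$ all lead to the same computer, combines the multi-step probabilities by the Chapman–Kolmogorov equation, and uses $\prod_i(1-2^{-i})>0$. Finally, it checks that the computers at and between the block boundaries differ from the initial one.

The plan of keeping a family of computers universal through an exit to $U$ that may never be taken is Müller's. Our contribution is to carry it out with one rule that is the same at every step. The blocks, the multi-step probabilities and the infinite product then disappear. The exponential bound on the ruin probability is classical [6, Ch. XIV], and we prove the case we need. The strings that ruin our gambler are the familiar Łukasiewicz codes of ternary trees. Random walks on the integers were also used by Hamkins and Miasnikov [7], for a different question about random programs.

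The paper is organized as follows:

- Section II defines the emulation process.
- Section III proves Müller's theorem in full: every universal computer is a transient state (Theorem 3.1), and no stationary distribution exists (Corollary 3.2).
- Section IV applies the same proof to prefix-constant computers (Theorem 4.2).
- Section V discusses which ingredients of the proof are needed.

The appendix reproves the weighted-average formula from the appendix of [5] (Theorem A.2). The proof of the main theorem uses neither Section IV nor the appendix.

## II. Preliminaries and the Emulation Process

We write $\{0,1\}^*$ for the finite binary strings, $\lambda$ for the empty string, $|x|$ for the length of $x$, and $xy$ for concatenation. As in [5], a *computer* is a partial recursive function from $\{0,1\}^*$ to $\{0,1\}^*$, and $C(x)=\infty$ means that $C(x)$ is undefined. Two computers are equal if they are equal as functions.

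**Definition 2.1 (Emulation and Universality).** For a computer $C$ and a string $x$, let $C[x]$ be the computer $y\mapsto C(xy)$. We say that $C$ *emulates* $C[x]$ *via* $x$. A computer that emulates all computers is *universal*. The set of universal computers is denoted $\Xi^U$.

The standard example of a universal computer maps $1^e0y$ to the output of the $e$-th computer on input $y$. From $C[x][y]=C[xy]$ we get:

$$\text{A computer that emulates a universal computer is universal.}\tag{1}$$

**Definition 2.2 (Emulation Process).** Let $\Phi$ be a set of computers. A bit $b$ is *admissible* at $C\in\Phi$ if $C[b]\in\Phi$. Suppose that every $C\in\Phi$ has an admissible bit. The *emulation process on $\Phi$* is the Markov process which, at $C$, chooses an admissible bit $b$ uniformly at random and moves to $C[b]$. It is *transient* if, from every starting computer, it has positive probability of never returning to that computer.

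This is the process of [5]. To see that it is defined on $\Xi^U$, let $U$ be universal. Take a computer $V$ with $V[0]=U$ and $V(\lambda)\neq U(\lambda)$. Then $V$ is universal, and $U$ emulates it via a nonempty string. By (1), the first bit of that string is admissible at $U$.

## III. Transience of the Universal Computers

We now make the example from the introduction precise. The computer $G_n$ below is the gambler who holds $n$ coins:

$$G_{n-1}\ \xleftarrow{\ \ 0\ \ }\ G_n\ \xrightarrow{\ \ 1\ \ }\ G_{n+2}\qquad(n\geq1),\qquad\qquad G_0=U.$$

**Theorem 3.1 (Transience; Müller [5]).** *The emulation process on $\Xi^U$ is transient.*

**Proof.** Let $U$ be any universal computer, and choose a string $s\neq U(\lambda)$. Put $G_0:=U$ and, for $n\geq1$,

$$G_n(\lambda):=s,\qquad G_n(0y):=G_{n-1}(y),\qquad G_n(1y):=G_{n+2}(y).\tag{2}$$

This recursion on the input is an algorithm, so each $G_n$ is a computer. It is universal, because it emulates $U$ via $0^n$. Hence, for $n\geq1$, both bits are admissible at $G_n$, and $G_n\neq U$ by the choice of $s$.

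Let $h_t(n)$ be the probability that the process started at $G_n$ is at $U$ at one of the times $0,\dots,t$. Then $h_t(n)\leq(2/3)^n$. This is clear if $n=0$ or $t=0$. Otherwise, induction on $t$ gives

$$h_t(n)=\tfrac12\,h_{t-1}(n-1)+\tfrac12\,h_{t-1}(n+2)\leq\left(\tfrac34+\tfrac29\right)\left(\tfrac23\right)^n\leq\left(\tfrac23\right)^n.$$

So the process started at $G_1$ avoids $U$ forever with probability at least $1/3$.

Now start at $U$, and let $x$ be a shortest string with $U[x]=G_1$. By (1), the successive bits of $x$ are admissible, so the process follows $x$ with probability at least $2^{-|x|}$. As $x$ is shortest, this route does not revisit $U$. The probability of never returning to $U$ is therefore at least $2^{-|x|}/3>0$. $\square$

A transient process has no stationary distribution. We include the standard argument.

**Corollary 3.2 (No Stationary Computer Probability).** *The emulation process on $\Xi^U$ has no stationary probability distribution.*

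**Proof.** Let $\varepsilon>0$ be the probability of never returning to $U$. For any initial distribution, the expected number of visits to $U$ is at most $\sum_{k\geq0}(1-\varepsilon)^k<\infty$. For a stationary initial distribution $\mu$, this number equals $\mu(U)+\mu(U)+\cdots$. Thus $\mu(U)=0$ for every $U$ in the countable set $\Xi^U$, which is impossible. $\square$

## IV. Prefix-Constant Computers

Classical algorithmic probability uses prefix computers, which enter the framework of [5] in the following form.

**Definition 4.1 (Prefix-Constant Computers).** A computer $C$ is *prefix-constant* if $C(xy)=C(x)$ for all $y$ whenever $C(x)\neq\infty$. Let $\Pi$ be the set of these computers, and let $\Pi^U$ consist of the members of $\Pi$ that emulate every member of $\Pi$.

The symmetry argument of [5] excludes positive recurrence for $\Pi^U$, but transience is stated there only for $\Xi^U$. To obtain it for $\Pi^U$, we let the gambler give no output while the game lasts.

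**Theorem 4.2 (Transience for Prefix-Constant Computers).** *The emulation process on $\Pi^U$ is defined and transient.*

**Proof.** Let $U\in\Pi^U$, and define $G_n$ by (2) with $s:=\infty$. If $G_n(z)\neq\infty$, then $z=xy$ with $G_n[x]=U$ and $U(y)\neq\infty$. Hence $G_n(zw)=U(yw)=U(y)=G_n(z)$ for all $w$. So $G_n\in\Pi$, and since $G_n$ emulates $U$, also $G_n\in\Pi^U$.

Suppose that $G_m=U$ for some $m\geq1$. Then the set $\{G_n: n\geq1\}$ contains $U$ and, by (2), is closed under $C\mapsto C[0]$ and $C\mapsto C[1]$. It therefore contains every $U[x]$, so that $U(x)=U[x](\lambda)=\infty$ for all $x$. This is false, because $U$ emulates the constant computers. Thus $G_n\neq U$ for all $n\geq1$.

Let $x\neq\lambda$ be a shortest string with $U[x]=G_1$. For every prefix $w$ of $x$, the computer $U[w]$ is prefix-constant and emulates $G_1$, so it lies in $\Pi^U$. In particular, every $U\in\Pi^U$ has an admissible bit. The last two paragraphs of the proof of Theorem 3.1 now apply. $\square$

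## V. Conclusions and Interpretation

The emulation process is transient because a universal computer can emulate a favourable game whose only exit leads back to that computer. Universality requires that a way back *exists*, while recurrence requires that it is taken *almost surely*. A biased random walk separates these two properties.

Both features of the counter are needed. With steps $-1$ and $+1$, ruin would be certain. With finitely many states in place of the counter, each having a route to $U$, the process would again reach $U$ almost surely.

Müller also argues informally that every other attempt to remove machine-dependence must fail, because outputs can always be renamed. That thesis is an interpretation rather than a theorem, and we make no claim about it.

## Appendix: String Probability by Averaging over Bit Masks

Some smaller sets $\Phi$ do have a stationary distribution. Under two closure conditions, Müller [5] expresses their string probability as an average of output frequencies. His proof passes to a Markov process on equivalence classes of computers and counts cosets of an input symmetry group. We keep his idea of averaging over input transformations, but use only the addition of a bit mask, as in the one-time pad. Equivalence classes and symmetry groups are then unnecessary.

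Call $\Phi$ *positive recurrent* if its emulation process is defined, irreducible, aperiodic and positive recurrent. Let $X_t$ be the string of the first $t$ bits chosen by the process started at $C\in\Phi$. By the convergence theorem for Markov chains [8, Theorems 1.7.7 and 1.8.3], such a process has a stationary distribution $\mu(\cdot|\Phi)$, and the law of $C[X_t]$ converges to it pointwise for every $C\in\Phi$. Since the limit has total mass one, the convergence also holds in $\ell^1$. Thus

$$\lim_{t\to\infty}\mathbb E\,f(C[X_t])=\sum_{D\in\Phi}\mu(D|\Phi)\,f(D)\qquad\text{for every bounded }f:\Phi\to\mathbb R.\tag{3}$$

**Definition A.1 (Notions from [5]).** Let $s\in\{0,1\}^*\cup\{\infty\}$.

- The *output frequency* of $s$ is $\mu_C^{(n)}(s):=2^{-n}\,\#\{y\in\{0,1\}^n:C(y)=s\}$.
- For positive recurrent $\Phi$, the *string probability* is $\mu(s|\Phi):=\lim_{t}\Pr[C(X_t)=s]$. By (3), applied to the indicator of $D(\lambda)=s$, this limit exists and does not depend on $C\in\Phi$.
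- $\Phi$ is *complete* if changing a member of $\Phi$ on finitely many inputs always gives a member of $\Phi$.
- Let $\sigma$ be a permutation of $\{0,1\}^k$ that changes the first bit of some string. The *input transformation* $\mathcal I_\sigma$, of *order* $k$, maps $C$ to the computer that applies $\sigma$ to the last $k$ input bits and then runs $C$. Shorter inputs are passed on unchanged.

**Theorem A.2 (Weighted Average; Müller [5]).** *Let $n\geq0$. Let $\Phi$ be positive recurrent, complete, and closed under all input transformations of order at most $n$. Then, for every $s\in\{0,1\}^*\cup\{\infty\}$,*

$$\mu(s|\Phi)=\sum_{D\in\Phi}\mu(D|\Phi)\,\mu_D^{(n)}(s).$$

**Proof.** For $a\in\{0,1\}^n$ and any computer $C$, define $C^a$ by $C^a(xy):=C(x(y\oplus a))$ for $|y|=n$, where $\oplus$ is bitwise addition modulo $2$. On inputs shorter than $n$, let $C^a$ agree with $C$.

If $a=0^n$, then $C^a=C$. Otherwise, let $a'$ be $a$ without its leading zeros. Adding $a'$ flips the first bit, so it defines an input transformation $\mathcal I_\sigma$ of order $|a'|\leq n$. The computers $C^a$ and $\mathcal I_\sigma(C)$ agree on all inputs of length at least $n$. Hence $C\in\Phi$ implies $C^a\in\Phi$, and the converse holds because $(C^a)^a=C$. The computers $C^a[x]$ and $(C[x])^a$ also agree on all inputs of length at least $n$. Therefore

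$$C^a[x]\in\Phi\iff(C[x])^a\in\Phi\iff C[x]\in\Phi\qquad\text{for every }x.$$

Fix $C\in\Phi$. By this equivalence, the processes started at $C$ and at $C^a$ always have the same admissible bits, so $X_t$ has the same law for both. Consequently $\Pr[C^a(X_{t+n})=s]\to\mu(s|\Phi)$ for every $a$.

Whatever the last $n$ bits $y$ of $X_{t+n}$ are, $y\oplus a$ runs once through $\{0,1\}^n$ as $a$ does. This gives

$$2^{-n}\sum_{a\in\{0,1\}^n}\Pr[C^a(X_{t+n})=s]=\mathbb E\,\mu^{(n)}_{C[X_t]}(s).$$

Let $t\to\infty$ and apply (3) to the right-hand side. $\square$
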